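\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\se}{\mathbb{S}}
\newcommand{\te}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\dert}{\otimes^{\mathbf{L}}_\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Serre functors and invariant traces}
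\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grant's theorem that a fractional Calabi-Yau relation can be tested on the Nakayama automorphism of a graded Frobenius algebra, and of its application to $d$-representation finite algebras. After an equivalence of categories, the Serre functor and a given autoequivalence become commuting automorphisms which preserve the Serre traces. The conditions compared by the theorem then all reduce to one equation.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.7em}

\section{Introduction}

This paper gives a new proof of the main theorem of Grant's article \cite{grant}, which translates a relation between a Serre functor and another autoequivalence into a statement about one automorphism of an algebra. The difficulty in that theorem is to keep track of the isomorphisms by which the functors commute. We arrange for all of them to be identities.

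\subsection*{Calabi-Yau categories and preprojective algebras}

A triangulated category is fractionally Calabi-Yau if a nonzero power of its Serre functor $\se$ is isomorphic to a power of its suspension $\Sigma$. Miyachi and Yekutieli established this property for Dynkin quivers \cite{my}. For the same quivers, Brenner, Butler, and King computed the Nakayama automorphism of the preprojective algebra and found that it has finite order \cite{bbk}.

Both results have analogues for $d$-representation finite algebras. Iyama and Oppermann proved that the higher preprojective algebra is self-injective \cite{io}. Herschend and Iyama proved a twisted fractional Calabi-Yau property, and related the twist to the Nakayama automorphism in the homogeneous case \cite{hi}. Grant found the general relationship, with its signs. His proof develops Serre structures enriched in pivotal categories, uses the Drinfeld centre to change one $\Z$-action into another, and carries Serre structures through Asashiba's biequivalence \cite{asa} and through further biequivalences between categories and algebras.

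\subsection*{Description of main results}

A Serre functor has a canonical commutation map $\zeta_E:\se E\to E\se$ with each autoequivalence $E$. With the terminology recalled in Sections \ref{s:serre} and \ref{s:graded}, the results of \cite{grant} that we prove are the following (see Theorems \ref{thm:A} and \ref{thm:B}).

\begin{thma}
Let $\D$ have a Serre functor $\se$ and an autoequivalence $F$, and put $\te=\se^{-1}F$. Let $\chi:\Z\to\kk^\times$ be a character and put $c=\chi(1)$. Then
\[ (\se,c\zeta_F)^m\cong(F,c)^N \quad\Longleftrightarrow\quad (\se,c\zeta_\te)^{m-N}\cong(\te,1)^N, \]
where the first isomorphism is $F$-equivariant and the second is $\te$-equivariant. If $\te$ has finitely many orbits of indecomposable objects, then the base algebra of $\D/\te$ is graded Frobenius, and these conditions hold exactly when its $\chi$-graded Nakayama automorphism satisfies $(\alpha,\ell)^{m-N}\cong(1,\underline N)$.
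\end{thma}

\begin{thmb}
Let $\Lambda$ be a basic $d$-representation finite algebra, and let $(\alpha,\ell)$ be the $\sgn^d$-graded Nakayama automorphism of its preprojective algebra. Then $\Db(\Lambda)$ is fractionally Calabi-Yau of dimension $dN/m$ if and only if $(\alpha,\ell)^{m-N}\cong(1,\underline N)$. For connected $\Lambda$, it is fractionally Calabi-Yau if and only if $\alpha$ has finite order.
\end{thmb}

Nakayama automorphisms are only determined up to inner automorphisms, so orders are taken in the outer automorphism group. Remarks \ref{rmk:connected} and \ref{rmk:lift} discuss this and the connectedness hypothesis.

The proof runs as follows. A Serre functor is determined by its trace maps, and these can be chosen one object at a time. Make $F$ act freely on objects, choose a trace on one object in each orbit, and move it along the orbit. Now $\se$, $F$, and $\te$ commute strictly and $\zeta_F$ and $\zeta_\te$ are identities. Each condition in Theorem A asks for a natural isomorphism $\theta:\se^{m-N}\to\te^N$ with
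\[ \theta E=c^{m-N}E\theta, \]
where $E$ is $F$ or $\te$. Every such $\theta$ commutes with $\se$, and $F=\se\te$, so the choice of $E$ makes no difference.

This use of an invariant Serre structure is our contribution; the ingredients are known. The description of Serre functors by traces is due to Reiten and Van den Bergh \cite{rvdb}. The maps $\zeta_E$ come from Bondal and Orlov \cite{bo}, and were studied through traces by Keller \cite{keller} and Chen \cite{chen}. In particular Lemma \ref{lem:zeta} and Corollary \ref{cor:auto} are versions of \cite[Lemmas 2.3, 2.6, and 2.12]{chen}. Adding an index to make an action free is a standard device of covering theory (see \cite{cm}). Equivariant traces appear in \cite[Appendix A]{laz}, and traces on orbit categories in \cite[Section 9]{dugas}.

\subsection*{Summary of contents}

Section \ref{s:serre} constructs the invariant Serre structure. Section \ref{s:graded} passes to the orbit category and its base algebra. Theorem A is proved in Section \ref{s:cy} and Theorem B in Section \ref{s:apps}. No result of \cite{grant} is used. Beyond standard facts, Theorem B needs one theorem of Iyama and Oppermann, which is also an input to the original proof.

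\section{Serre structures}\label{s:serre}

\emph{Convention:} categories and functors are linear over an arbitrary field $\kk$, the symbol $(-)^*$ denotes the linear dual, and in $gf=g\circ f$ the map $f$ is applied first.

\subsection{Traces and commutation}

We use the following form of the definition of a Serre functor \cite[Proposition I.1.4]{rvdb}.

\begin{definition}
A \emph{Serre structure} on a hom-finite category $\D$ assigns to each object $x$ an object $\se x$ and a linear form $\tr_x:\D(x,\se x)\to\kk$. Every object must be isomorphic to some $\se x$, and the pairings
\[ \D(y,\se x)\times\D(x,y)\to\kk,\qquad (g,f)\mapsto\tr_x(gf) \]
must be perfect.
\end{definition}

For $f:x\to y$, the map $\se f$ is defined by
\begin{equation}\label{eq:cyc}
\tr_y(\se f\circ g)=\tr_x(g\circ f)\qquad\text{for all }g:y\to\se x.
\end{equation}
This makes $\se$ a fully faithful functor, hence an autoequivalence. The case $y=\se x$, $g=1$ gives
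\begin{equation}\label{eq:self}
\tr_{\se x}(\se f)=\tr_x(f)\qquad\text{for all }f:x\to\se x.
\end{equation}

\begin{lemma}\label{lem:zeta}
Let $P$ be an equivalence between categories with Serre structures. There is a unique natural isomorphism $\zeta_P:\se P\to P\se$ such that
\begin{equation}\label{eq:zeta}
\tr_{Px}(\zeta_{P,x}^{-1}\circ Pf)=\tr_x(f)\qquad\text{for all }f:x\to\se x.
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\zeta_{PQ}=P\zeta_Q\circ\zeta_PQ$ for composable equivalences $P$ and $Q$;
\item $\eta\se\circ\zeta_P=\zeta_Q\circ\se\eta$ for every natural isomorphism $\eta:P\to Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $\tr_{Px}$ and $\tr_x\circ P^{-1}$ exhibit both $\se Px$ and $P\se x$ as objects representing $\Hom(Px,-)^*$. So exactly one map $\zeta_{P,x}^{-1}$ satisfies \eqref{eq:zeta}, and it is invertible. It is natural because, for $f:x\to y$ and $g:y\to\se x$, equations \eqref{eq:cyc} and \eqref{eq:zeta} give
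\[ \tr_{Py}(\se Pf\circ\zeta_{P,x}^{-1}\circ Pg)=\tr_x(gf)=\tr_{Py}(\zeta_{P,y}^{-1}\circ P\se f\circ Pg). \]
The right hand side of (i) satisfies \eqref{eq:zeta} for $PQ$, by two applications of \eqref{eq:zeta}. For (ii), naturality of $\eta$ and \eqref{eq:cyc} give
\[ \tr_{Qx}(\se\eta_x\circ\zeta_{P,x}^{-1}\circ\eta_{\se x}^{-1}\circ Qf)
=\tr_{Qx}(\se\eta_x\circ\zeta_{P,x}^{-1}\circ Pf\circ\eta_x^{-1})=\tr_x(f). \]
Both formulas now follow from uniqueness.
\end{proof}

\subsection{Equivariant functors}

Consider pairs $(\D,E)$ consisting of a category and an autoequivalence. An \emph{equivalence of pairs} $(\Phi,\phi):(\D',E')\to(\D,E)$ is an equivalence $\Phi:\D'\to\D$ with a natural isomorphism $\phi:\Phi E'\to E\Phi$. Composition is given by $(\Phi,\phi)(\Psi,\psi)=(\Phi\Psi,\ \phi\Psi\circ\Phi\psi)$. An isomorphism $(\Phi,\phi)\to(\Psi,\psi)$ is a natural isomorphism $\theta:\Phi\to\Psi$ with
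\[ \psi\circ\theta E'=E\theta\circ\phi. \]
The self-equivalences of $(\D,E)$ are called \emph{$E$-equivariant}, and their isomorphism classes form a group $G(\D,E)$. If $\Phi E=E\Phi$ and $\lambda\in\kk^\times$, we write $(\Phi,\lambda)$ for $(\Phi,\lambda 1_{\Phi E})$.

\begin{lemma}\label{lem:inv}
Let $\D'$ and $\D$ have Serre structures, and let $(P,\eta):(\D',E')\to(\D,E)$ be an equivalence of pairs. The isomorphism $G(\D',E')\to G(\D,E)$ given by conjugation sends $(E',\lambda)$ to $(E,\lambda)$ and $(\se,\lambda\zeta_{E'})$ to $(\se,\lambda\zeta_E)$.
\end{lemma}
\begin{proof}
The map $\eta$ is an isomorphism $(P,\eta)(E',\lambda)\to(E,\lambda)(P,\eta)$. By Lemma \ref{lem:zeta}(ii) we have $\eta\se\circ\zeta_{PE'}=\zeta_{EP}\circ\se\eta$. Expanded using (i), this says that $\zeta_P$ is an isomorphism $(\se,\lambda\zeta_E)(P,\eta)\to(P,\eta)(\se,\lambda\zeta_{E'})$.
\end{proof}

So relations between these elements are unaffected by replacing the pair with an equivalent one, or by changing the Serre structure.

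\subsection{Invariant traces}

\begin{definition}
An automorphism $E$ of $\D$ \emph{preserves traces} if $\se Ex=E\se x$ and $\tr_{Ex}(Ef)=\tr_x(f)$ for all $x$ and all $f:x\to\se x$.
\end{definition}

Equivalently, the components of $\zeta_E$ are identities. As $\zeta_E$ is natural, $\se E=E\se$ then holds on morphisms too. The trace-preserving automorphisms form a group.

\begin{proposition}\label{prop:strict}
Let $\D$ have a Serre structure and an autoequivalence $F$. Then $(\D,F)$ is equivalent to a pair $(\D',F')$ which has a Serre structure such that $\se$ and $F'$ are trace-preserving automorphisms.
\end{proposition}
\begin{proof}
After passing to a skeleton, $\se$ and $F$ are automorphisms. Let $\D'$ have objects $(x,j)$, with $x\in\D$ and $j\in\Z$, and morphisms
\[ \D'((x,j),(y,i))=\D(F^jx,F^iy). \]
Put $F'(x,j)=(x,j+1)$ and $F'f=Ff$. The functor $P:\D'\to\D$ with $P(x,j)=F^jx$ is an equivalence, and $PF'=FP$. Define
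\[ \se(x,j)=(\se x,j),\qquad \tr_{(x,j)}(F^jf)=\tr_x(f)\quad\text{for }f:x\to\se x. \]
The functor $F^{-j}$ identifies the pairing for $(x,j)$ and $(y,i)$ with the pairing for $x$ and $F^{i-j}y$, so it is perfect. The new Serre functor is bijective on objects, so it is an automorphism. It preserves traces by \eqref{eq:self}, and $F'$ does so by construction.
\end{proof}

\begin{corollary}\label{cor:auto}
Every natural isomorphism $\theta$ between trace-preserving automorphisms satisfies $\theta\se=\se\theta$.
\end{corollary}
\begin{proof}
This is Lemma \ref{lem:zeta}(ii) with both commutation maps equal to the identity.
\end{proof}

\section{Graded categories}\label{s:graded}

Fix a character $\chi:\Z\to\kk^\times$ and put $c=\chi(1)$.

\subsection{Graded Serre functors and Nakayama automorphisms}\label{ss:grdefs}

We recall the definitions of \cite[Section 4]{grant}, written in terms of traces. A \emph{graded category} $\C$ has $\Z$-graded hom spaces with finite-dimensional components $\C^p(x,y)$, and degrees add under composition. A \emph{graded functor} $(H,\gamma)$ is a functor $H$ with an integer-valued function $\gamma$ on objects, such that $\deg Hf=\deg f+\gamma(y)-\gamma(x)$ for homogeneous $f:x\to y$. These compose by $(H,\gamma)(H',\gamma')=(HH',\gamma'+\gamma H')$. An isomorphism $(H,\gamma)\to(H',\gamma')$ is a natural isomorphism whose component at $x$ has degree $\gamma'(x)-\gamma(x)$. The constant function with value $N$ is written $\underline N$.

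\begin{definition}
A \emph{$\chi$-Serre functor} on $\C$ is a graded autoequivalence $(H,\ell)$ with linear forms $\tr_x$ on $\C^{\ell(x)}(x,Hx)$, such that $(g,f)\mapsto\tr_x(gf)$ is a perfect pairing of $\C^{\ell(x)-p}(y,Hx)$ with $\C^p(x,y)$, and
\[ \tr_y(Hf\circ g)=c^p\tr_x(g\circ f) \]
for all $g$ and $f$ in these spaces.
\end{definition}

It is unique up to isomorphism. Indeed, if $(H',\ell',\tr')$ is another, the perfect pairings give isomorphisms $v_x:Hx\to H'x$ of degree $\ell'(x)-\ell(x)$ with $\tr'_x(v_x\circ-)=\tr_x$. They are natural because
\[ \tr'_y(H'f\circ v_x\circ g)=c^p\tr_x(gf)=\tr'_y(v_y\circ Hf\circ g). \]

A graded category with objects $1,\dots,r$ is the same thing as a graded algebra $A$ with a decomposition $1=e_1+\dots+e_r$ into orthogonal idempotents of degree $0$; the maps $i\to j$ form $e_jAe_i$. A $\chi$-Serre functor $(\alpha,\ell)$ which permutes the objects is called a \emph{$\chi$-graded Nakayama automorphism}, and if one exists then $A$ is \emph{graded Frobenius}. In this case $\tr=\sum_i\tr_i$ is a nondegenerate form on $A$ with
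\[ \tr(\alpha(a)b)=c^{\deg a}\tr(ba). \]
So $\alpha$ is a classical Nakayama automorphism, rescaled by $c^p$ in degree $p$.

Write $(\alpha,\ell)^k=(\alpha^k,\ell_k)$. An isomorphism $(\alpha,\ell)^k\cong(1,\underline N)$ is then a unit $u\in A$ such that
\begin{equation}\label{eq:unit}
u\,\alpha^k(a)=a\,u\ \text{ for all }a\in A,\qquad e_iu\in A^{N-\ell_k(i)}\ \text{ for all }i.
\end{equation}

\subsection{Orbit categories}\label{ss:orbit}

For an automorphism $\te$ of $\D$, the \emph{orbit category} $\C=\D/\te$ has the objects of $\D$ and the spaces $\C^p(x,y)=\D(x,\te^py)$. The composite of $f\in\C^p(x,y)$ with $g$ is $g\cdot f=\te^pg\circ f$. If $\te$ is only an autoequivalence, one first replaces $(\D,\te)$ by an equivalent pair in which it is an automorphism. The choice does not matter: an equivalence of pairs $(P,\eta)$ induces a graded equivalence $f\mapsto\eta^{(p)}_y\circ Pf$, where $\eta^{(p)}$ is the $p$-fold iterate of $\eta$.

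For the rest of this section, $\se$ and $\te$ are trace-preserving automorphisms of $\D$. They commute, so we can define an automorphism $\se_c$ of $\C$ by
\[ \se_cx=\se x,\qquad \se_cf=c^p\,\se f\quad\text{for }f\in\C^p(x,y). \]

\begin{lemma}\label{lem:orbit}
With the traces of $\D$, the graded functor $(\se_c,\underline0)$ is a $\chi$-Serre functor on $\C$.
\end{lemma}
\begin{proof}
Take $f:x\to\te^py$ and $g:y\to\te^{-p}\se x$ in $\D$. The pairing $\tr_x(g\cdot f)=\tr_x(\te^pg\circ f)$ is perfect. By \eqref{eq:cyc} and the invariance of traces, it equals
\[ \tr_{\te^py}(\se f\circ\te^pg)=\tr_y(\te^{-p}\se f\circ g)=c^{-p}\tr_y(\se_cf\cdot g).\qedhere \]
\end{proof}

\subsection{Base algebras}\label{ss:base}

Base algebras are formed after idempotent completion. The Serre structure extends to the completion by $\se(x,e)=(\se x,\se e)$, and natural transformations extend uniquely, so completing changes none of the relations we study. Assume then that $\D$ is idempotent complete. Every object is a finite direct sum of indecomposables.

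Suppose that $\te$ has finitely many orbits on the isomorphism classes of indecomposables, with representatives $x_1,\dots,x_r$. The \emph{base algebra} is
\[ A=\bigoplus_{i,j}\C(x_i,x_j), \]
that is, the full graded subcategory of $\C$ on these objects. Write $J:A\to\C$ for the inclusion.

\begin{remark}
The base algebra is defined in \cite{grant} when $\C$ is hom-finite with finitely many indecomposables. In that case the indecomposables of $\D$ stay indecomposable in $\C$, and two of them become isomorphic exactly when they share an orbit; this is \cite[Theorems 3.2 and 4.1]{gg} for graded projective modules. So our hypothesis holds and the two definitions agree. We do not need $\C$ to be hom-finite.
\end{remark}

\begin{proposition}\label{prop:base}
The algebra $A$ has a $\chi$-graded Nakayama automorphism $(\alpha,\ell)$. For $k,N\in\Z$, we have $(\alpha,\ell)^k\cong(1_A,\underline N)$ if and only if $(\se_c,\underline0)^k\cong(1_\C,\underline N)$.
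\end{proposition}
\begin{proof}
The functor $\se$ permutes the orbits. So there are a permutation $\sigma$ and isomorphisms $\se x_i\to\te^{\ell(i)}x_{\sigma i}$ in $\D$, which are isomorphisms $v_i\in\C^{\ell(i)}(\se x_i,x_{\sigma i})$. Put
\[ \alpha(a)=v_j\cdot\se_c(a)\cdot v_i^{-1}\quad\text{for }a:x_i\to x_j,\qquad \tr_i=\tr_{x_i}(v_i^{-1}\cdot-). \]
This is the structure of Lemma \ref{lem:orbit} with each $\se x_i$ replaced by an isomorphic object, so $(\alpha,\ell)$ is a $\chi$-graded Nakayama automorphism.

The $v_i$ form an isomorphism $(\se_c,\underline0)J\cong J(\alpha,\ell)$, and hence $(\se_c,\underline0)^kJ\cong J(\alpha,\ell)^k$. Thus $(\alpha,\ell)^k\cong(1_A,\underline N)$ if and only if there is a natural isomorphism $\theta:\se_c^kJ\to J$ of degree $N$. Any such $\theta$ extends to $\C$. Indeed, each object $y$ of $\C$ is a finite direct sum of objects $x_{i(s)}$, with injections $\iota_s$ and projections $\pi_s$ homogeneous of opposite degrees, and we take $\theta_y=\sum_s\iota_s\cdot\theta_{x_{i(s)}}\cdot\se_c^k(\pi_s)$.
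\end{proof}

\section{Calabi-Yau categories}\label{s:cy}

The following statement contains Theorem A, together with the further conditions in \cite[Theorems 5.13 and 5.14]{grant}.

\begin{theorem}\label{thm:A}
Let $\D$ have a Serre structure and an autoequivalence $F$, and put $\te=\se^{-1}F$. Let $m,N\in\Z$ and $k=m-N$. Then $\C=\D/\te$ has a $\chi$-Serre functor $(H,\gamma)$, and the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $(\se,c\zeta_F)^m\cong(F,c)^N$ as $F$-equivariant functors;
\item $(\se,c\zeta_\te)^k\cong(\te,1)^N$ as $\te$-equivariant functors;
\item $(\te,t)^m\cong(F,c)^k$ as $F$-equivariant functors, where $(\te,t)=(\se,c\zeta_F)^{-1}(F,c)$;
\item $(H,\gamma)^k\cong(1_\C,\underline N)$.
\end{enumerate}
If $\te$ has finitely many orbits of indecomposables, as in Section \ref{ss:base}, then the base algebra $A$ is graded Frobenius, and these conditions are also equivalent to:
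\begin{enumerate}[label=(\alph*),start=5]
\item the $\chi$-graded Nakayama automorphism of $A$ satisfies $(\alpha,\ell)^k\cong(1_A,\underline N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the equivalence $(\D',F')\to(\D,F)$ of Proposition \ref{prop:strict}. It commutes with the Serre functors up to isomorphism, so it also gives an equivalence $(\D',\se^{-1}F')\to(\D,\te)$. This replacement does not affect (a)--(c), by Lemma \ref{lem:inv}, nor (d) and (e), by Sections \ref{ss:grdefs} and \ref{ss:orbit}. So we may assume that $\se$, $F$, and $\te$ are trace-preserving automorphisms with $F=\se\te$. They commute, the maps $\zeta_F$ and $\zeta_\te$ are identities, and $(H,\gamma)=(\se_c,\underline0)$ by Lemma \ref{lem:orbit}.

For $E=F$ or $E=\te$, an $E$-equivariant isomorphism $(\se^k,c^k)\to(\te^N,1)$ is a natural isomorphism $\theta:\se^k\to\te^N$ such that
\begin{equation}
\theta E=c^k\,E\theta. \tag{$*_E$}
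\end{equation}
By Corollary \ref{cor:auto} we have $\theta F=\theta\se\te=\se(\theta\te)$, while $F\theta=\se(\te\theta)$. As $\se$ is faithful, $(*_F)$ and $(*_\te)$ are equivalent. We show that each of (a)--(d) asks for a solution of one of them.

Condition (b) asks for a solution of $(*_\te)$ by definition. Conditions (a) and (c) read
\[ (\se^m,c^m)\cong(F^N,c^N)\qquad\text{and}\qquad(F^k,c^k)\cong(\te^m,1). \]
In $G(\D,F)$, multiply the first by $(\se,c)^{-N}$ and the second by $(\te,1)^{-k}$. Both become $(\se^k,c^k)\cong(\te^N,1)$, which asks for a solution of $(*_F)$.

Condition (d) asks for isomorphisms $\theta_x\in\C^N(\se^kx,x)=\D(\se^kx,\te^Nx)$ such that $f\cdot\theta_x=\theta_y\cdot\se_c^kf$ for all $f\in\C^p(x,y)$. In $\D$, this equation is
\[ \te^Nf\circ\theta_x=c^{kp}\,\te^p\theta_y\circ\se^kf\qquad\text{for }f:x\to\te^py. \]
For $p=0$ it says that $\theta:\se^k\to\te^N$ is natural. Granted that, the left hand side is $\theta_{\te^py}\circ\se^kf$. As $f$ may be an identity, the remaining equations say that $\theta\te^p=c^{kp}\,\te^p\theta$ for all $p$. This is equivalent to the case $p=1$, which is $(*_\te)$.

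The assertions about $A$ are Proposition \ref{prop:base}.
\end{proof}

\section{Applications}\label{s:apps}

\subsection{Derived categories}

Let $\Lambda$ be a finite-dimensional algebra of finite global dimension, and let $\Db(\Lambda)$ be the bounded derived category of finitely generated left modules. It is \emph{fractionally Calabi-Yau of dimension $n/m$} if
\[ (\se,-\zeta_\Sigma)^m\cong(\Sigma,-1)^n \]
as $\Sigma$-equivariant functors. Here $n/m$ denotes a pair of integers. It is \emph{fractionally Calabi-Yau} if this holds for some $n$ and some $m\geq1$.

A complex of bimodules $X$ gives a functor $X\dert-$, whose commutation map with $\Sigma$ is $(-1)^i$ on $X^i\otimes_\Lambda-$. Derived tensor products give composites of these equivariant functors, quasi-isomorphisms give isomorphisms between them, and $\Lambda[n]$ gives $(\Sigma,-1)^n$. The functor $\Lambda^*\dert-$ is an autoequivalence \cite{happel}.

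The sign in the next lemma is Van den Bergh's \cite{vdb}, and the bimodule argument after it is that of \cite[Proposition 4.3]{hi} (see also \cite{cdim}). We include both proofs.

\begin{lemma}\label{lem:sign}
The equivariant functor given by $\Lambda^*$ is $(\se,-\zeta_\Sigma)$.
\end{lemma}
\begin{proof}
Put $\se=\Lambda^*\otimes_\Lambda-$ on finitely generated projective modules. Evaluation at $1$ is a linear form on $\Hom_\Lambda(\Lambda,\se\Lambda)=\Lambda^*$. It extends additively to forms $\tr_P$ on $\Hom_\Lambda(P,\se P)$, which give perfect pairings and satisfy \eqref{eq:cyc}. For a bounded complex $P$ of projectives and a degree $0$ map $f:P\to\se P$, put
\[ \tr_P(f)=\sum_i(-1)^i\tr_{P^i}(f^i). \]
By \eqref{eq:cyc} this vanishes on null-homotopic maps. So $\tr_P(gf)$ is a pairing between the complexes $\Hom^\bullet(Q,\se P)$ and $\Hom^\bullet(P,Q)$. It is perfect termwise, and therefore on $H^0$. Equation \eqref{eq:cyc} holds termwise too, so we have a Serre structure with Serre functor $\Lambda^*\dert-$. Finally $\tr_{\Sigma P}(\Sigma f)=-\tr_P(f)$, so $\zeta_\Sigma$ is minus the identification $\se\Sigma P=\Sigma\se P$.
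\end{proof}

\begin{lemma}\label{lem:bimod}
If there is an isomorphism $\se^m\Lambda\cong\Sigma^n\Lambda$ which is natural with respect to endomorphisms of $\Lambda$, then $\Db(\Lambda)$ is fractionally Calabi-Yau of dimension $n/m$.
\end{lemma}
\begin{proof}
Applying $\se^{-m}\Sigma^{-n}$ if necessary, we may assume that $m\geq0$. Let $X$ be the $m$th derived tensor power of $\Lambda^*$. Endomorphisms of $\Lambda$ are right multiplications, so the hypothesis says that the cohomology of $X$ lies in degree $-n$ and is isomorphic to $\Lambda$ as a bimodule. Hence $X\cong\Lambda[n]$ in the derived category of bimodules, and Lemma \ref{lem:sign} gives the result.
\end{proof}

\subsection{Higher representation finite algebras}

Let $\Lambda$ be basic and \emph{$d$-representation finite}: it has global dimension at most $d$ and a $d$-cluster tilting module. We take $d\geq1$, since for $d=0$ we have $\se\cong1$ and all the conditions below hold trivially. Put $F=\Sigma^d$, $\te=\se^{-1}F$, and $\chi=\sgn^d$, so that $c=(-1)^d$. Let
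\[ \U=\operatorname{add}\{\te^p\Lambda\mid p\in\Z\}\subseteq\Db(\Lambda),\qquad \Pi=\bigoplus_{p\in\Z}\Hom(\Lambda,\te^p\Lambda). \]
The graded algebra $\Pi$ is the \emph{preprojective algebra} of $\Lambda$.

We use the theorem of Iyama and Oppermann that $\se\U=\U$ \cite[Theorem 3.1]{io}, applied to each block of $\Lambda$. It shows that the Serre structure and $F=\se\te$ restrict to $\U$.

By the bound on global dimension, $\te^{-1}$ preserves the complexes whose cohomology lies in positive degrees, and $\te^{-1}\Lambda=\Lambda^*[-d]$ is one of these. So $\Pi^p=0$ for $p<0$. It follows that the indecomposable summands of $\Lambda$ lie in distinct $\te$-orbits, and so $\Pi$ is the base algebra of $\U/\te$. Let $(\alpha,\ell)$ be its $\chi$-graded Nakayama automorphism. The perfect pairings show that $\ell\geq0$ and that $\Pi^p=0$ for $p>\max\ell$. In particular $\Pi$ is finite-dimensional.

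\begin{theorem}\label{thm:B}
\begin{enumerate}[label=(\roman*)]
\item $\Db(\Lambda)$ is fractionally Calabi-Yau of dimension $dN/m$ if and only if $(\alpha,\ell)^{m-N}\cong(1,\underline N)$.
\item Let $\Lambda$ be connected. Then $\Db(\Lambda)$ is fractionally Calabi-Yau if and only if $\alpha^k$ is inner for some $k\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem \ref{thm:A}, the second condition is equivalent to condition (a) for $(\U,F)$. If (a) holds then $\se^m\cong\Sigma^{dN}$ on $\U$, and Lemma \ref{lem:bimod} applies.

For the converse, Proposition \ref{prop:strict} and Lemma \ref{lem:inv} let us assume that $\se$ and $\Sigma$ are trace-preserving automorphisms. We are given a natural isomorphism $\theta:\se^m\to\Sigma^{dN}$ with $\theta\Sigma=(-1)^{m-dN}\Sigma\theta$. Iterating $d$ times, and using $d^2\equiv d\pmod 2$, we get $\theta F=c^{m-N}F\theta$. So the restriction of $\theta$ to $\U$ gives (a).

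(ii) Suppose $\Db(\Lambda)$ has dimension $n/q$ with $q\geq1$. Then it also has dimension $dn/dq$, so (i) gives a unit $u$ satisfying \eqref{eq:unit} with $N=n$ and $k=dq-n$. Thus $\alpha^{|k|}$ is inner. If $k$ were $0$ then $u$ would be a homogeneous unit of degree $dq>0$, which is impossible in $\Pi$.

Conversely, suppose $k\geq1$ and $u$ is a unit with $u\alpha^k(a)=au$ for all $a$. Write $u=\sum_{N\in\Z}u_N$, where $e_iu_N$ is the component of $e_iu$ of degree $N-\ell_k(i)$. If $a\in e_j\Pi^pe_i$ then $\alpha^k(a)$ has degree $p+\ell_k(j)-\ell_k(i)$, so comparing components of degree $p+N-\ell_k(i)$ gives
\[ u_N\,\alpha^k(a)=a\,u_N. \]
Hence the elements $u_Nu^{-1}$ are central, and their sum is $1$. Now $\Pi^0=\End(\Lambda)$ is connected and $\Pi^{>0}$ is nilpotent, so the centre of $\Pi$ has no nontrivial idempotents and is local. Therefore some $u_N$ is a unit. It satisfies \eqref{eq:unit}, and $N\geq0$ because $\ell_k\geq0$ and $\Pi^{<0}=0$. By (i), $\Db(\Lambda)$ is fractionally Calabi-Yau of dimension $dN/(k+N)$, with $k+N\geq1$.
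\end{proof}

\begin{example}
The running example of \cite{grant} is the quiver $A_2$. Here $\Pi$ has arrows $a:1\to2$ of degree $0$ and $b:2\to1$ of degree $1$, with $ab=ba=0$. Taking $\tr(a)=\tr(b)=1$ gives $\alpha(a)=b$, $\alpha(b)=-a$, $\ell(1)=0$, and $\ell(2)=1$. The unit $u=e_1-e_2$ satisfies \eqref{eq:unit} with $k=2$ and $N=1$, so the Calabi-Yau dimension is $1/3$.
\end{example}

\begin{remark}\label{rmk:connected}
Connectedness enters \cite{grant} through Lemma 6.15, although it is not repeated in the statement of Theorem B there. It cannot be dropped. The quivers $A_2$ and $A_3$ have Calabi-Yau dimensions $1/3$ and $2/4$. For their disjoint union $\alpha$ has finite order, but $\se^m\cong\Sigma^n$ forces $m=3n=2n$.

The sign, on the other hand, only matters for the dimension. The squares of the Nakayama automorphisms for $c=1$ and $c=-1$ differ by conjugation with $\sum_i(-1)^{\ell(i)}e_i$, so either can be used in (ii).
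\end{remark}

\begin{remark}\label{rmk:lift}
If $\kk$ is algebraically closed and the conditions in (ii) hold, then $\alpha$ can be chosen to have finite order as an automorphism. Take $k\geq1$ and $u$ as in \eqref{eq:unit}. Each $e_iu$ is a homogeneous isomorphism, so $u$ lies in the $\alpha$-stable subalgebra $\bigoplus_ie_i\Pi^0e_i$. Each $\alpha^j(u)$ is a central multiple of $u$, and $\alpha^k(u)=u$. After replacing $k$ by $k^2$ and $u$ by $u\alpha(u)\cdots\alpha^{k-1}(u)$, we may therefore assume that $\alpha(u)=u$. In characteristic $p>0$, also replace $(k,u)$ by $(p^sk,u^{p^s})$ for large $s$, so that $u$ is semisimple. Now $u$ has a $k$th root $w\in\kk[u]$, and $a\mapsto w\alpha(a)w^{-1}$ is a $\chi$-graded Nakayama automorphism whose $k$th power is the identity.
\end{remark}

\begin{thebibliography}{99}
\bibitem{asa} H. Asashiba, \emph{A generalization of Gabriel's Galois covering functors II: 2-categorical Cohen-Montgomery duality}, Appl. Categ. Structures 25 (2017).
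\bibitem{bo} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001), 327--344.
\bibitem{bbk} S. Brenner, M. Butler, and A. King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory 5 (2002), 331--367.
\bibitem{cdim} A. Chan, E. Darp\"o, O. Iyama, and R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi-Yau algebras}, arXiv:2012.11927.
\bibitem{chen} X.-W. Chen, \emph{A note on Serre duality and equivariantization}, arXiv:1409.6864.
\bibitem{cm} C. Cibils and E. Marcos, \emph{Skew category, Galois covering and smash product of a $k$-category}, Proc. Amer. Math. Soc. 134 (2006), 39--50.
\bibitem{dugas} A. Dugas, \emph{Resolutions of mesh algebras: periodicity and Calabi-Yau dimensions}, arXiv:1003.4960.
\bibitem{gg} R. Gordon and E. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.
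\bibitem{grant} J. Grant, \emph{Serre functors and graded categories}, arXiv:2007.01817.
\bibitem{happel} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Series 119, 1988.
\bibitem{hi} M. Herschend and O. Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi-Yau algebras}, Bull. Lond. Math. Soc. 43 (2011), 449--466.
\bibitem{io} O. Iyama and S. Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013), 23--68.
\bibitem{keller} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581, and the author's \emph{Corrections} to that article.
\bibitem{laz} C. Lazaroiu, \emph{Graded D-branes and skew-categories}, arXiv:hep-th/0612041.
\bibitem{my} J. Miyachi and A. Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. 129 (2001), 341--368.
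\bibitem{rvdb} I. Reiten and M. Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002), 295--366.
\bibitem{vdb} M. Van den Bergh, \emph{The signs of Serre duality}, appendix to R. Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra 212 (2008), 14--32.
\end{thebibliography}

\end{document}
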